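\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\wl}{w_{\mathrm{long}}}
\newcommand{\ttwo}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{The fundamental parallelepiped inequality\\ via a Casimir operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ``FPP inequality'' says that a dominant minimal principal series with real parameter can have a unitary quotient only if every coefficient of the parameter, in the basis of fundamental weights, is at most $1$. For split exceptional groups it has been proved by Miller using computer calculations, and by Davis and Mason-Brown using mixed Hodge modules.

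We give a short proof by hand for all five groups. Multiplying a fine $K$-type by a matrix coefficient reverses the sign of the Hermitian form ``at infinity''. A Casimir operator then shows that the product has a component on which this sign can be carried back to the given parameter.
\end{abstract}

\section{Introduction}\label{sec:intro}

Any attempt to list the unitary representations of a real reductive group begins with a bound on where they can be found. This paper concerns such a bound for the quotients of the minimal principal series $V_{\nu,\delta}$ of a split simple real group $G$, with $\nu$ real and dominant. The bound is
\begin{equation}\label{fpp}
0\ \le\ \langle\nu,\alpha^\vee\rangle\ \le\ 1\qquad\text{for every simple root }\alpha .
\end{equation}
Equivalently, $\nu$ is a combination of the fundamental weights $\varpi_\alpha$ with coefficients in $[0,1]$. These points form the fundamental parallelepiped, or FPP. The trivial representation sits at its far vertex $\nu=\rho$.

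Barbasch found (\ref{fpp}) for spherical representations \cite{petite,BarbaschSph}. Miller conjectured it for all $\delta$ and proved it for the exceptional groups \cite{Miller}. His paper gives the details for $E_{8(8)}$, where the nonspherical case is a computer verification of 2040 limits of intertwining operators on $K$-types of dimension up to 1920. Vogan extended the conjecture to arbitrary unitary representations, and Davis and Mason-Brown \cite{DMB} proved this far more general statement. Their argument is case-free, but it rests on the global generation theorem and the unitarity criterion of Davis and Vilonen \cite{DV}, and through them on Saito's theory of mixed Hodge modules. Our purpose is to prove Miller's theorem with neither a computer nor Hodge theory.

\begin{thm}[FPP Inequality]\label{mainthm}
Let $G$ be a split real form of an exceptional group, and let $\nu$ be real and dominant. If $V_{\nu,\delta}$ has a nonzero unitary quotient, then $\nu$ satisfies (\ref{fpp}).
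\end{thm}

The proof applies without change in types $A$ and $D$. It uses three classical results, stated in Section~\ref{sec:intertwiners}: the factorization of intertwining integrals, the Langlands classification with the Knapp--Zuckerman description of the Hermitian form, and the existence of fine $K$-types. No result of \cite{Miller} or \cite{DMB} is assumed.

The first step reduces the theorem to a question about finite-dimensional representations of the maximal compact subgroup $K$. For dominant $\nu$ outside the FPP, put
\begin{equation}\label{lambda}
\lambda\ =\ \sum_{\langle\nu,\alpha^\vee\rangle>1}\varpi_\alpha\ \neq\ 0 .
\end{equation}
The remaining notation is explained in Section~\ref{sec:background}. In brief, $\Delta_\lambda$ and $K_\lambda$ are the root system and maximal compact subgroup of the Levi subgroup centralizing $\lambda$, and $n_\gamma(\tau)$ is the largest absolute value of a weight of $\tau$ under the circle subgroup attached to the root $\gamma$.

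\begin{thm}[Non-unitarity Criterion]\label{thm:criterion}
Let $\nu$ be real, dominant and outside the FPP, with $\wl\nu=-\nu$. Suppose that $Q$ is a finite-dimensional real orthogonal representation of $K$, and that $h\in Q$ has the following properties.
\begin{enumerate}
\item[(a)] $K_\lambda$ fixes $h$, and $\wl h=-h$.
\item[(b)] For every fine $K$-type $\mu$ and every nonzero $u\in\mu$, the vector $u\otimes h$ has a nonzero projection to some irreducible $\tau\subset\mu\otimes Q_\C$ with
\begin{equation}\label{small}
n_\gamma(\tau)\ \le\ 1+\langle\lambda,\gamma^\vee\rangle\qquad\text{for all }\gamma\in\Delta_+\smallsetminus\Delta_\lambda .
\end{equation}
\end{enumerate}
Then no $V_{\nu,\delta}$ has a nonzero unitary quotient.
\end{thm}

With one exception in $G_2$, we apply this to $Q=\fp$ and $h=\lambda$. Property (a) is then immediate, and (b) holds because a Casimir operator has expectation zero in $u\otimes h$.

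The idea of sending $\nu$ to infinity along fundamental weights, on a $K$-type too small to see any reducibility along the way, is Miller's. So is the use of a fundamental weight in $\fp$ as a test vector in the spherical case \cite[\S6]{Miller}. The use of such small (``petite'') $K$-types goes back to Barbasch and Vogan \cite{petite}, and was developed for nonspherical principal series by Barbasch, Ciubotaru and Pantano \cite{BCP}. That non-unitarity should be visible in the tensor product of a lowest $K$-type with $\fp$ is the ``level $\fp$'' principle of Wong, proved for complex groups in \cite{DW}. Symmetrizing the direction $\lambda$ under $-\wl$ also occurs in \cite{DMB}. What we add is the nonspherical test vector of Section~\ref{sec:criterion} and the Casimir argument of Section~\ref{sec:casimir}, which together replace the computer search.

Section~\ref{sec:background} fixes notation, and Section~\ref{sec:intertwiners} recalls what is needed about intertwining operators. Theorem~\ref{thm:criterion} is proved in Section~\ref{sec:criterion}, and Theorem~\ref{mainthm} in Section~\ref{sec:FPPproof}. Section~\ref{sec:E8} compares the outcome with Miller's calculation for $E_{8(8)}$.

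\section{Lie-theoretic background and notation}\label{sec:background}

As in \cite{Miller}, $G$ is the group of real points of a split simple algebraic group. Under an isogeny, a minimal principal series pulls back to one with the same $\nu$, and a unitary quotient pulls back to a unitary quotient. We therefore assume that the algebraic group is simply connected, so that $G$ is connected.

Fix an Iwasawa decomposition $G=NAK$ and the corresponding Cartan decomposition $\fg=\fk\oplus\fp$ of the real Lie algebra. Let $M$ be the centralizer of $A$ in $K$, and let $B=MAN$. Write $\Delta\supset\Delta_+$ for the roots and the positive roots, and $\wl\in K$ for a representative of the long Weyl element. The Killing form identifies $\fa^*$ with $\fa\subset\fp$. Inner products are written $(\cdot,\cdot)$.

Each root $\gamma$ has a homomorphism $\Phi_\gamma:SL(2,\R)\to G$, compatible with the Cartan involutions. Its differential sends $\ttwo0100$, $\ttwo0010$, $\ttwo100{-1}$ to $X_\gamma$, $X_{-\gamma}$, $H_\gamma$. Put $Z_\gamma=X_\gamma-X_{-\gamma}\in\fk$. In the complexified group, $-iZ_\gamma$ is conjugate to $H_\gamma$ by an element of $\Phi_\gamma(SU(2))$.

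On a finite-dimensional representation $\tau$ of $K$, the eigenvalues of $-iZ_\gamma$ are integers. Let $n_\gamma(\tau)$ be the largest of their absolute values. It depends only on $\tau$ and the length of $\gamma$. A $K$-type $\tau$ is \emph{fine} if $n_\gamma(\tau)\le1$ for all $\gamma$, and \emph{petite} if $n_\gamma(\tau)\le 2$ for all $\gamma$. Petite $K$-types always satisfy (\ref{small}).

A dominant $\xi\in\fa^*$ determines a standard parabolic subgroup $P_\xi=L_\xi N_\xi$, whose Levi factor has roots $\Delta_\xi=\{\gamma:\langle\xi,\gamma^\vee\rangle=0\}$. The opposite parabolic is $\bar P_\xi=L_\xi\bar N_\xi$. The group $K_\xi=K\cap L_\xi$ is generated by $M$ and the circles $\exp(\R Z_\gamma)$ with $\gamma\in\Delta_\xi$, and it fixes $\xi\in\fp$.

For a character $\delta$ of $M$, the principal series $V_{\nu,\delta}$ consists of the right $K$-finite functions on $G$ with
\[
f(mang)\ =\ \delta(m)\,a^{\nu+\rho}f(g).
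\]
Restriction to $K$ identifies it with a space $V_\delta\subset L^2(K)$ that does not depend on $\nu$. Isotypic components always refer to the right action of $K$.

\section{Intertwining operators and Hermitian forms}\label{sec:intertwiners}

\subsection{Intertwining integrals}

Let $\xi\in\fa^*$ be dominant. The standard intertwining integral
\[
[J(\xi)f](k)\ =\ \int_{\bar N_\xi}f(\bar nk)\,d\bar n,\qquad f\in V_{\xi,\delta},
\]
converges absolutely and defines an operator on $V_\delta$. It factors as follows \cite[Ch.~VII]{Knapp}. Choose a shortest chain of adjacent Borel subgroups containing $MA$,
\begin{equation}\label{chain}
B=B_0,\ B_1,\ \ldots,\ B_\ell=(B\cap L_\xi)\bar N_\xi .
\end{equation}
Let $\gamma_j$ be the simple root of $B_{j-1}$ that is negative for $B_j$. Then $\gamma_1,\ldots,\gamma_\ell$ enumerate $\Delta_+\smallsetminus\Delta_\xi$. Up to a positive constant, $J(\xi)=J_\ell\cdots J_1$ with
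\begin{equation}\label{rankone}
[J_jf](k)\ =\ \int_\R f(\exp(xX_{-\gamma_j})k)\,dx ,
\end{equation}
where $f\in V_\delta$ is extended to $G$ as a vector in the representation induced from $B_{j-1}$ with parameter $(\delta,\xi)$.

\subsection{The $SL(2,\R)$ calculation}

Write $\gamma=\gamma_j$ and $s=\langle\xi,\gamma^\vee\rangle>0$. Substituting $x=\tan\theta$ and using
\[
\ttwo10{\tan\theta}1\ =\ \ttwo{\cos\theta}{\star}0{\sec\theta}\ttwo{\cos\theta}{-\sin\theta}{\sin\theta}{\cos\theta}
\]
turns (\ref{rankone}) into $\int_{-\pi/2}^{\pi/2}(\cos\theta)^{s-1}f(\exp(-\theta Z_\gamma)k)\,d\theta$. Any $K$-finite function on $K$ is a finite sum $f=\sum f_n$ with $f_n(\exp(\theta Z_\gamma)k)=e^{in\theta}f_n(k)$. The integral multiplies $f_n$ by
\begin{equation}\label{cauchy}
\int_{-\pi/2}^{\pi/2}(\cos\theta)^{s-1}e^{-in\theta}\,d\theta\ =\ \frac{2^{1-s}\,\pi\,\Gamma(s)}{\Gamma(\frac{s+1+n}2)\,\Gamma(\frac{s+1-n}2)} .
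\end{equation}
For $f\in V_\delta$ only one parity of $n$ occurs, because $\exp(\pi Z_\gamma)\in M$. Up to a positive factor depending only on $s$ and this parity, (\ref{cauchy}) equals
\begin{equation}\label{bsn}
b(s,n)\ =\ \prod_{\substack{0<m<|n|\\ m\not\equiv n\ (\mathrm{mod}\ 2)}}\frac{s-m}{s+m}\,.
\end{equation}
Define $b_\gamma(s)f=\sum b(s,n)f_n$. We conclude that $J(\xi)$ is a positive multiple of
\begin{equation}\label{product}
R(\xi)\ =\ b_{\gamma_\ell}(\langle\xi,\gamma_\ell^\vee\rangle)\cdots b_{\gamma_1}(\langle\xi,\gamma_1^\vee\rangle).
\end{equation}

\begin{lem}\label{lem:b}
For $s>0$, the operator $b_\gamma(s)$ commutes with right translations. It also commutes with multiplication by any $K$-finite function that is left-invariant under $\exp(\R Z_\gamma)$. On the $\tau$-isotypic subspace of $L^2(K)$,
\begin{enumerate}
\item[(i)] it is the identity if $\tau$ is fine;
\item[(ii)] it is invertible if $s>n_\gamma(\tau)-1$;
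\item[(iii)] it tends to the identity as $s\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Both kinds of operation respect the decomposition $f=\sum f_n$. By the Peter--Weyl theorem, only $|n|\le n_\gamma(\tau)$ occurs in the $\tau$-isotypic subspace. Now read (i)--(iii) from (\ref{bsn}).
\end{proof}

\subsection{The Hermitian form}\label{sec:form}

Let $\nu\neq0$ be real and dominant. The principal series of $L_\nu$ with parameter $(\delta,0)$ is a finite direct sum of irreducible tempered representations $\sigma$. Induction in stages gives a corresponding decomposition $V_\delta=\bigoplus V_\sigma$, with $V_\sigma=\Ind_{K_\nu}^K\sigma$. For each dominant $\xi$ with $P_\xi=P_\nu$, the subspace $V_\sigma$ carries $\Ind_{P_\nu}^G(\sigma\otimes\xi)$, and $J(\xi)$ restricts to its standard intertwining operator. Each $V_\sigma$ is stable under multiplication by $K$-finite functions on $K_\nu\backslash K$. We use the following facts.

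\medskip\noindent
{\bf Fine $K$-types} (\cite{BGG}, \cite[Ch.~4]{Vogan}). Every irreducible summand of the unitary principal series $V_{0,\delta}$ contains a fine $K$-type. Hence so does each $V_\sigma$, which is a nonzero summand of $V_{0,\delta}$.

\medskip\noindent
{\bf Langlands and Knapp--Zuckerman} (\cite[Theorems 7.24 and 16.6]{Knapp}). The representation $\Ind_{P_\nu}^G(\sigma\otimes\nu)$ has a unique irreducible quotient. If this quotient is unitary, there is a $w\in K$ normalizing $L_\nu$ such that
\[
wP_\nu w^{-1}=\bar P_\nu,\qquad w\sigma\cong\sigma,\qquad w\nu=-\nu .
\]
Extend $\sigma$ to a unitary representation of the group generated by $L_\nu$ and $w$; this determines $\sigma(w)$ up to sign. Regarding vectors in $V_\sigma$ as $\sigma$-valued functions on $K$, define a $K$-equivariant unitary involution of $V_\sigma$ by
\begin{equation}\label{S}
[Sf](k)\ =\ \sigma(w)f(w^{-1}k).
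\end{equation}
Then $SJ(\xi)$ is Hermitian on $V_\sigma$ for every real dominant $\xi$ with $P_\xi=P_\nu$ and $w\xi=-\xi$. It is semidefinite exactly when the irreducible quotient of $\Ind_{P_\nu}^G(\sigma\otimes\xi)$ is unitary.

\medskip
In this situation the conjugate parabolic subgroups $wP_\nu w^{-1}$ and $\wl P_\nu\wl^{-1}$ both contain the Borel subgroup opposite to $B$, so they coincide. Therefore
\begin{equation}\label{wlong}
w\in\wl K_\nu,\qquad\text{and in particular}\qquad \wl\nu=-\nu .
\end{equation}

\section{Proof of the Non-unitarity Criterion}\label{sec:criterion}

Suppose that $V_{\nu,\delta}$ has a nonzero unitary quotient. It then has an irreducible one, which is the quotient of some $V_\sigma$. Let $w$ and $S$ be as in Section~\ref{sec:form}, and choose the sign of $\sigma(w)$ so that $SR(\nu)\ge0$ on $V_\sigma$. Let $\mu\subset V_\sigma$ be a copy of a fine $K$-type. By Lemma~\ref{lem:b}(i), $R(\nu)$ is the identity on the $\mu$-isotypic subspace. There the unitary involution $S$ is positive semidefinite, so
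\begin{equation}\label{Sone}
Sf=f\qquad\text{for all }f\in\mu .
\end{equation}

\medskip\noindent
{\bf Deformation to infinity.} By (\ref{lambda}) we have $\Delta_\nu\subset\Delta_\lambda$ and $K_\nu\subset K_\lambda$. Since $-\wl$ permutes the simple roots and fixes $\nu$, it fixes $\lambda$. Hence $w\lambda=-\lambda$ by (\ref{wlong}). For $t\ge0$ we also have $P_{\nu+t\lambda}=P_\nu$, so
\[
T_t\ =\ SR(\nu+t\lambda)
\]
is Hermitian on $V_\sigma$.

Choose the chain (\ref{chain}) to pass through $(B\cap L_\nu)(\bar N_\nu\cap L_\lambda)N_\lambda$, so that the roots of $L_\lambda$ are crossed first. Then (\ref{product}) reads
\[
R(\nu+t\lambda)\ =\ R'(t)\,R'' ,
\]
where $R''$ collects the factors with $\gamma\in\Delta_\lambda$ and does not depend on $t$. The operator $R'(t)$ collects the factors with $\gamma\in\Delta_+\smallsetminus\Delta_\lambda$. For these roots (\ref{lambda}) gives $\langle\nu,\gamma^\vee\rangle>\langle\lambda,\gamma^\vee\rangle\ge1$.

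Let $\tau$ be any $K$-type satisfying (\ref{small}). By Lemma~\ref{lem:b}(ii) and (iii), on the $\tau$-isotypic subspace $R'(t)$ is invertible for all $t\ge0$ and tends to the identity. Put $T_\infty=SR''$. On the finite-dimensional space $V_\sigma[\tau]$, the operators $T_t$, $0\le t\le\infty$, thus form a continuous Hermitian family of constant rank, namely the rank of $R''$ there. Their signature is therefore constant. As $T_0\ge0$, we obtain
\begin{equation}\label{positive}
T_\infty\ \ge\ 0\quad\text{on }V_\sigma[\tau]\qquad\text{whenever $\tau$ satisfies (\ref{small}).}
\end{equation}

\medskip\noindent
{\bf The test vector.} For $X\in Q_\C$ let $\phi_X(k)=(kX,h)$. By (a) and (\ref{wlong}), the function $\phi_X$ is left-invariant under $K_\lambda$ and satisfies $\phi_X(w^{-1}k)=-\phi_X(k)$. Consider the $K$-equivariant map
\[
\Psi:\ \mu\otimes Q_\C\ \longrightarrow\ V_\sigma,\qquad f\otimes X\ \longmapsto\ \phi_Xf .
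\]
By Lemma~\ref{lem:b}, each factor of $R''$ commutes with $\phi_X$ and fixes $f\in\mu$. By (\ref{S}), $S$ anticommutes with $\phi_X$. Together with (\ref{Sone}) this gives
\begin{equation}\label{negative}
T_\infty(\phi_Xf)\ =\ S(\phi_Xf)\ =\ -\phi_Xf .
\end{equation}

Evaluation of scalar functions at the identity is a nonzero functional on $\mu\subset V_\delta$. Write it as $f(e)=(f,u)$ with $0\neq u\in\mu$. Then
\[
\Psi(y)(e)\ =\ (y,\,u\otimes h)\qquad\text{for all }y\in\mu\otimes Q_\C .
\]
So $\Psi$ does not vanish on the subrepresentation $\tau$ supplied by (b). Its image is a nonzero subspace of $V_\sigma[\tau]$, on which $T_\infty=-1$ by (\ref{negative}). This contradicts (\ref{positive}). \qed

\section{Proving the FPP inequality}\label{sec:FPPproof}

Suppose that $\nu$ is dominant and outside the FPP, and that $V_{\nu,\delta}$ has a nonzero unitary quotient. By (\ref{wlong}) we have $\wl\nu=-\nu$, and hence $\wl\lambda=-\lambda$. Thus the pair
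\begin{equation}\label{standard}
Q=\fp,\qquad h=\lambda
\end{equation}
has property (a) of Theorem~\ref{thm:criterion}. We reach a contradiction by verifying (b), using a different pair in one case for $G_2$.

\subsection{A Casimir operator}\label{sec:casimir}

Let $\mu$ be a $K$-type, $Q$ a real orthogonal representation of $K$, and $\fk'$ an ideal of $\fk$. Take a basis $\{Y_j\}$ of $\fk'$ that is orthonormal for the negative of the Killing form of $\fg$, and set
\[
\Omega_{\fk'}\ =\ -\sum_jY_j\otimes Y_j\qquad\text{on }\mu\otimes Q_\C .
\]
This operator is Hermitian, commutes with $K$, and does not depend on the basis.

\begin{lem}\label{lem:average}
If $u\in\mu$ and $h\in Q$ are nonzero, then $u\otimes h$ has a nonzero projection to some irreducible $\tau\subset\mu\otimes Q_\C$ on which $\Omega_{\fk'}$ is a scalar $\le0$.
\end{lem}

\begin{proof}
Each $Y_j$ is skew-symmetric on the real space $Q$, so $(Y_jh,h)=0$. Hence $(\Omega_{\fk'}(u\otimes h),u\otimes h)=0$, and $u\otimes h$ cannot lie in the sum of the eigenspaces with positive eigenvalue. Decompose the other eigenspaces into irreducibles.
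\end{proof}

Now let $F$ be an irreducible finite-dimensional real representation of $G$ whose highest weight is a root, for example $F=\fg$. Give it an inner product for which $\fk$ acts by skew-symmetric operators and $\fp$ by symmetric ones.

\begin{lem}\label{lem:top}
Let $\mu$ be fine, and let $\tau\subset\mu\otimes F_\C$ be a subrepresentation on which $\Omega_\fk\le0$. Then $n_\gamma(\tau)\le2$ for every root $\gamma$ of the same length as the highest weight of $F$.
\end{lem}

\begin{proof}
No weight of $F$ is longer than $\gamma$. So the eigenvalues of $H_\gamma$ on $F$ lie in $[-2,2]$, and the eigenvalue $2$ occurs only on the line of weight $\gamma$. A vector $v$ in this line has $(Yv,v)=0$ for every $Y\in\fg_\C$ that is Killing-orthogonal to $H_\gamma$. Now conjugate by $\Phi_\gamma(SU(2))$, which acts unitarily on $F_\C$. We find that $-iZ_\gamma$ has eigenvalues in $[-2,2]$, that its $2$-eigenspace is spanned by one unit vector $E$, and that
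\[
(YE,E)=0\qquad\text{for all }Y\in\fk\text{ orthogonal to }Z_\gamma .
\]

Since $\mu$ is fine, the eigenvalues of $-iZ_\gamma$ on $\mu\otimes F_\C$ lie in $[-3,3]$. Any eigenvector for the eigenvalue $3$ has the form $x\otimes E$ with $Z_\gamma x=ix$. Compute $\Omega_\fk$ in a basis with $Y_1=Z_\gamma/|Z_\gamma|$. Only the first term contributes to
\[
(\Omega_\fk(x\otimes E),x\otimes E)\ =\ -\frac{(Z_\gamma x,x)\,(Z_\gamma E,E)}{|Z_\gamma|^2}\ =\ \frac{2|x|^2}{|Z_\gamma|^2}\ >\ 0 .
\]
Therefore $3$ is not an eigenvalue on $\tau$. Replacing $\gamma$ by $-\gamma$ excludes $-3$.
\end{proof}

\subsection{The groups $E_{6(6)}$, $E_{7(7)}$ and $E_{8(8)}$}

Use the pair (\ref{standard}), and let $\tau$ be given by Lemma~\ref{lem:average} with $\fk'=\fk$. All roots have the same length, so Lemma~\ref{lem:top} with $F=\fg\supset\fp$ shows that $\tau$ is petite. This proves (b). The same argument covers types $A$ and $D$.

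\subsection{The group $G_{2(2)}$}

Let $\alpha$ be the short simple root and $\beta$ the long one. In both cases below, $\tau$ is given by Lemma~\ref{lem:average} with $\fk'=\fk$.

Suppose first that $\lambda=\varpi_\beta$, and use (\ref{standard}). For long $\gamma$, Lemma~\ref{lem:top} gives $n_\gamma(\tau)\le2$. For short $\gamma$ we have the trivial bound $n_\gamma(\tau)\le n_\gamma(\mu)+n_\gamma(\fg)\le4$. The short positive roots outside $\Delta_\lambda$ have coroots $\alpha^\vee+3\beta^\vee$ and $2\alpha^\vee+3\beta^\vee$, so $\langle\lambda,\gamma^\vee\rangle=3$ for both. Thus (\ref{small}) holds.

Otherwise $\Delta_\lambda\subset\{\pm\beta\}$. Take $Q=F$ to be the $7$-dimensional representation, whose weights are the short roots and $0$, and let $h$ span the zero weight space. This vector is fixed by $M$ and by the long root $SL(2)$'s, hence by $K_\lambda$. For a short root $SL(2)$ it is the middle vector of a $3$-dimensional representation, so short reflections negate it. As $\wl$ is the product of one long and one short reflection, (a) holds. For short $\gamma$, Lemma~\ref{lem:top} gives $n_\gamma(\tau)\le2$. For long $\gamma$ we have $n_\gamma(\tau)\le n_\gamma(\mu)+n_\gamma(F)\le2$. So $\tau$ is petite, and (b) holds.

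\subsection{The group $F_{4(4)}$}

Here $K=(Sp(3)\times Sp(1))/\{\pm1\}$. Its irreducible representations have highest weights $(a_1,a_2,a_3;a_4)$, where $a_1\ge a_2\ge a_3\ge0$ and $a_4\ge0$ are integers with even sum, and $\fp_\C=(1,1,1;1)$. With respect to the compact Cartan subalgebra, the long noncompact roots are $\pm e_1\pm e_2\pm e_3\pm e_4$, and the short roots in $\mathfrak{sp}(3)$ are $\pm e_i\pm e_j$ with $i<j\le3$.

The element $-iZ_\gamma$ is $K$-conjugate to the coroot of a root of this Cartan subalgebra having the same length as $\gamma$. If $\gamma$ is long, this root is noncompact, because the $2$-eigenspace of $-iZ_\gamma$ on $\fg_\C$ is spanned by one of the vectors $H_\gamma\pm i(X_\gamma+X_{-\gamma})\in\fp_\C$. If $\gamma$ is short, we may take it to be a root of the Levi subalgebra $\mathfrak{sp}(6,\R)$. Then $Z_\gamma$ lies in the subalgebra $\mathfrak{su}(3)$ of its maximal compact subalgebra $\mathfrak u(3)$. Since $\mathfrak{su}(3)$ projects trivially to $\mathfrak{sp}(1)$, we get $Z_\gamma\in\mathfrak{sp}(3)$. Therefore
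\begin{equation}\label{F4n}
n_\gamma(a_1,a_2,a_3;a_4)\ =\
\begin{cases}
\frac12(a_1+a_2+a_3+a_4),&\gamma\text{ long},\\
a_1+a_2,&\gamma\text{ short}.
\end{cases}
\end{equation}
In particular there are exactly three fine $K$-types.

Use (\ref{standard}), and apply Lemma~\ref{lem:average} with the ideal $\fk'$ shown below. The last two columns list all constituents of $\mu\otimes\fp_\C$. They come from the Clebsch--Gordan rule and the $Sp(3)$ decomposition $(1,0,0)\otimes(1,1,1)=(2,1,1)\oplus(1,1,0)$.
\[
\begin{array}{c|c|c|c}
\mu&\fk'&\Omega_{\fk'}>0&\text{remaining constituents}\\ \hline
(0,0,0;0)&\fk&\text{none}&(1,1,1;1)\\
(0,0,0;2)&\mathfrak{sp}(1)&(1,1,1;3)&(1,1,1;1)\\
(1,0,0;1)&\mathfrak{sp}(3)&(2,1,1;0),\ (2,1,1;2)&(1,1,0;0),\ (1,1,0;2)
\end{array}
\]
For each entry in the third column, the highest weight under $\fk'$ is the sum of those of $\mu$ and $\fp_\C$. On such a constituent $\Omega_{\fk'}$ acts by the inner product of these two weights, which is positive. Hence $\tau$ is in the last column, and every entry there is petite by (\ref{F4n}). This proves (b), and completes the proof of Theorem~\ref{mainthm}. \qed

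\section{Comparison with the calculation for $E_{8(8)}$}\label{sec:E8}

The proof did not require the list of fine $K$-types in type $E$, but one can use that list to see which $\tau$ it selects. For $E_{8(8)}$ the fine $K$-types have dimensions $1$, $120$ and $135$, and $\fp$ has dimension $128$. Labelling representations of $Spin(16)$ by their dimensions,
\[
120\otimes128\ =\ 128\oplus1920\oplus13312,\qquad
135\otimes128\ =\ 1920\oplus15360 .
\]
In each product the last summand is the Cartan component, on which $\Omega_\fk>0$. So $\tau$ has dimension $128$ or $1920$. These are exactly the two $K$-types on which the computations of \cite[\S5.2]{Miller} found negative eigenvalues. When $\mu$ is trivial, Lemma~\ref{lem:average} is not needed, and our argument becomes essentially the proof of Barbasch's spherical inequality given in \cite[\S6]{Miller}.

\begin{thebibliography}{99}

\bibitem{petite} D.~Barbasch, \emph{Relevant and petite $K$-types for split groups}, in Functional Analysis VIII, Various Publ. Ser. 47, Aarhus University, 2004, 35--71.

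\bibitem{BarbaschSph} D.~Barbasch, \emph{The unitary spherical spectrum for split classical groups}, J. Inst. Math. Jussieu 9 (2010), 265--356.

\bibitem{BCP} D.~Barbasch, D.~Ciubotaru and A.~Pantano, \emph{Unitarizable minimal principal series of reductive groups}, in Representation Theory of Real Reductive Lie Groups, Contemp. Math. 472, Amer. Math. Soc., 2008.

\bibitem{BGG} I.~N.~Bernstein, I.~M.~Gelfand and S.~I.~Gelfand, \emph{Models of representations of compact Lie groups}, Funct. Anal. Appl. 9 (1975).

\bibitem{DMB} D.~Davis and L.~Mason-Brown, \emph{The FPP conjecture for real reductive groups}, arXiv:2411.01372.

\bibitem{DV} D.~Davis and K.~Vilonen, \emph{Unitary representations of real groups and localization theory for Hodge modules}, preprint, 2023.

\bibitem{DW} C.-P.~Dong and K.~D.~Wong, \emph{Vogan's FPP conjecture for complex Lie groups}, arXiv:2407.16512.

\bibitem{Knapp} A.~W.~Knapp, \emph{Representation Theory of Semisimple Groups: An Overview Based on Examples}, Princeton University Press, 1986.

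\bibitem{Miller} S.~D.~Miller, \emph{Non-unitarity outside the fundamental parallelepiped}, arXiv:2608.11355.

\bibitem{Vogan} D.~A.~Vogan, Jr., \emph{Representations of Real Reductive Lie Groups}, Progress in Mathematics 15, Birkh\"auser, 1981.

\end{thebibliography}

\end{document}
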